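\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}[1]{\lceil #1\rceil}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator*{\val}{val}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Fast Switching Games of Backward Stochastic Differential Equations and Oblique Reflection in Nonconvex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
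\maketitle

\begin{abstract}
Two players switch the mode of a backward stochastic differential equation (BSDE) through an arbitrary finite zero-sum stochastic game, played at rate $n$. Moves may be simultaneous, random or forced. We prove that, in a Brownian filtration, the values converge as $n\to\infty$. The limit is the unique solution, in an integral sense, of a BSDE obliquely reflected in the set of fixed points of the Shapley operator, which is in general not convex. No ergodicity, no condition on loops and no Markov property are assumed. This extends the theorem of Bewley and Kohlberg to payoffs driven by a Brownian motion. Convergence also holds when the fast game controls the drift and volatility of a degenerate diffusion. It can fail in a continuous filtration which is not Brownian.
\end{abstract}

\medskip
{\bf Abbreviated title.} Fast switching games and obliquely reflected BSDEs

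\section{Introduction}

This paper deals with switching games in which the mode is changed through a finite stochastic game played at high speed, and with the reflected BSDE which describes their values in the limit. We start with the model and the standing hypotheses.

Fix $T>0$. Let $W$ be a $d$-dimensional Brownian motion, with augmented filtration $\{\cF_t\}$. We write $S^2$ for the space of continuous adapted processes with $\E\sup_t|Y(t)|^2<\infty$, and $M^2$ for the space of predictable processes with $\E\int_0^T|Z(t)|^2dt<\infty$. For a vector or an array $y$ of payoffs, put
$$\tp y:=\hbox{the largest entry of }y,\qquad |y|:=\max(\tp y,\tp{-y}).$$
Inequalities between such vectors, and the addition of a real number, are understood entrywise. All other norms are Euclidean.

The \emph{switching mechanism} consists of a set of modes $\Lambda=\{1,\dots,m\}$, finite action sets $\mathcal A$ and $\mathcal B$, a real function $c$ on $\Sigma:=\Lambda\times\mathcal A\times\mathcal B$, and a transition probability $p$ from $\Sigma$ to $\Lambda$. In a round played in mode $i$, Player I chooses $a\in\mathcal A$ and, simultaneously, Player II chooses $b\in\mathcal B$. Then I pays $c(i,a,b)$ to II, and the mode becomes $j$ with probability $p(j|i,a,b)$. For $n>0$, $g\in\R^\Sigma$ and $y\in\R^m$, define
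\begin{equation}\label{H}
H^n_i(g,y):=\val_{a,b}\Big[g(i,a,b)+n\Big(c(i,a,b)+\sum_jp(j|i,a,b)y_j-y_i\Big)\Big],
\end{equation}
where $\val$ is the value of the matrix game in mixed actions, Player I being the minimizer. Set
$$F(y):=H^1(0,y),\qquad Q:=\{y\in\R^m:F(y)=0\}.$$
Thus $Q$ is the set of fixed points of the Shapley operator $y\mapsto y+F(y)$. It contains the constant vectors when $c=0$.

\begin{hypothesis}\label{hxi}
The set $Q$ is nonempty, and the terminal payoff $\xi\in L^2(\cF_T;\R^m)$ takes values in $Q$.
\end{hypothesis}

\begin{hypothesis}\label{hpsi}
The generator is $\psi(t,y,z)=\varphi(\theta(t,y),z)$. Here $\varphi$ is a deterministic function with values in $\R^\Sigma$, defined for $\theta$ in a finite-dimensional space and $z\in\R^d$, such that
$$|\varphi(\theta,z)-\varphi(\theta',z')|\le L(|\theta-\theta'|+|z-z'|).$$
The random field $\theta(t,y)$ is predictable and uniformly Lipschitz in $y\in\R^m$, and $\theta(\cdot,0)\in M^2$.
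\end{hypothesis}

This covers every random Lipschitz generator which does not depend on $z$, and its sum with any deterministic Lipschitz function of $(y,z)$.

The Bellman--Isaacs equation of the game played at rate $n$ is the system
\begin{equation}\label{pen}
Y^n_i(t)=\xi_i+\int_t^TH^n_i\big(\psi(s,Y^n(s),Z^n_i(s)),Y^n(s)\big)ds-\int_t^TZ^n_i(s)\,dW(s),\quad i\in\Lambda.
\end{equation}
Its generator is Lipschitz, so it has a unique solution in $S^2\times M^2$.

To see the game, suppose that $\psi=\psi(t)$ does not depend on $(y,z)$. A round is played at each jump of an independent Poisson process of rate $n$, and both players observe the whole past. In a round at time $t$, Player I pays $(c+\psi(t)/n)(i,a,b)$. At time $T$ he pays $\xi_i$ if the mode is $i$. Add the past payments to the component of $Y^n$ indexed by the current mode. The drift of this process is the expectation of the bracket in (\ref{H}), at $(\psi(t),Y^n(t))$, minus its value. Hence Player II makes it a submartingale, and Player I a supermartingale, by playing optimally in this matrix game. So $Y^n_i(0)$ is the value of the game started in mode $i$.

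We ask whether $Y^n$ converges as $n\to\infty$. When $\psi$ does not depend on the actions, we have $H^n=\psi+nF$. Then (\ref{pen}) is a penalization of the formal reflected BSDE (RBSDE for short)
\begin{equation}\label{RBSDE}
\left\{\begin{array}{l}
\displaystyle Y_i(t)=\xi_i+\int_t^T\psi_i(s,Y(s),Z_i(s))\,ds+\int_t^TdK_i(s)-\int_t^TZ_i(s)\,dW(s),\\[3mm]
Y(t)\in Q,
\end{array}\right.
\end{equation}
where $K$ pushes obliquely, along the field $F$. Definition \ref{sol} gives a meaning to this equation, for every $\psi$ as in Hypothesis \ref{hpsi}.

\begin{example}\label{exHT}
Let the modes be pairs $(i,j)$. Player I asks to replace $i$ by $i'$ at cost $k(i,i')$, and Player II asks to replace $j$ by $j'$ at cost $l(j,j')$. The costs are nonnegative, vanish on the diagonal and satisfy the triangle inequality. The first request is executed with probability $\kappa\in(0,1)$, and the second one otherwise. Then $F=-\kappa\alpha+(1-\kappa)\beta$, where
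$$\alpha_{ij}(y)=\max_{i'}\{y_{ij}-y_{i'j}-k(i,i')\},\qquad \beta_{ij}(y)=\max_{j'}\{y_{ij'}-y_{ij}-l(j,j')\}.$$
We shall see that $Q$ is the convex polyhedron
\begin{equation}\label{QHT}
\max_{j'\ne j}\{y_{ij'}-l(j,j')\}\le y_{ij}\le\min_{i'\ne i}\{y_{i'j}+k(i,i')\},
\end{equation}
and (\ref{RBSDE}) is the system introduced by Hu and Tang \cite{HT2}.
\end{example}

\begin{example}\label{ex6}
There are six modes $1,2,3,1',2',3'$, and $c=0$. In an unprimed mode, Player II either stays or lets Player I choose a primed mode. In a primed mode, Player I either stays or lets Player II choose an unprimed mode. Then
$$F_i(y)=\big(\min_jy_{j'}-y_i\big)^+,\qquad F_{i'}(y)=-\big(y_{i'}-\max_jy_j\big)^+,\qquad i,j\in\{1,2,3\}.$$
The set $Q$ is not convex. It contains $(1,0,0;0,1,1)$, $(0,1,0;1,0,1)$ and $(0,0,1;1,1,0)$, but not their mean.
\end{example}

Obliquely reflected BSDEs for one player were solved by Hu and Tang \cite{HT1} and by Hamad\`ene and Zhang \cite{HZ}. For the game of Example \ref{exHT}, Hu and Tang \cite{HT2} proved existence with a bounded generator. They left open the uniqueness and the link with the game, and they raised the problem of oblique reflection in general domains, convex or not. Uniqueness and verification theorems for switching games were later obtained under a condition excluding loops of zero cost, mainly for Markovian data; see \cite{DHMZ,HMM,HM}. Chassagneux and Richou \cite{CR} and B\'en\'ezet, Chassagneux and Richou \cite{BCR} treat oblique reflection in convex domains. Chassagneux, Nadtochiy and Richou \cite{CNR} treat normal reflection in a class of smooth nonconvex domains.

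For constant payoffs, the existence of the limit value of a finite stochastic game is the theorem of Bewley and Kohlberg \cite{BK}. It rests on semi-algebraicity, and it fails with infinitely many actions or states (Vigeral \cite{V}, Ziliotto \cite{Z}). In the games with short stages of Neyman \cite{N} and Sorin \cite{S}, the state jumps at a bounded rate, whereas here its rate tends to infinity. The averaging theory for a fast variable coupled with a slow one usually assumes that the fast variable is ergodic, which in our setting reduces $Q$ to a line; see Alvarez and Bardi \cite{AB} and Mitake and Tran \cite{MT}. We know of no earlier convergence theorem for a general finite game whose payoffs are driven by a Brownian motion.

Our main result, Theorem \ref{main}, is that $Y^n$ converges for every switching mechanism, and that the limit is the unique solution of (\ref{RBSDE}). In Example \ref{exHT}, the notion of solution takes the relative speed $\kappa$ into account, so no condition on loops is needed. The result is specific to the noise. Theorem \ref{counter} shows that the values of Example \ref{ex6} can oscillate when the terminal payoff is driven by a diffusion on a star graph.

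The usual tools of penalization are not available. The field $F$ has no sign, so $Y^n$ need not be monotone in $n$. Conditional expectations leave $Q$, so $nF(Y^n)$ need not stay bounded. We work instead with the scalar processes $\tp{Y-r}$, where $r$ is a limit of discounted values of the finite game. These inequalities alone determine $Y$. The reason is that $\tp{u(x)-v(x')}$ is a maximum of \emph{finitely many} functions with separated variables. After regularization, its mixed second derivatives therefore vanish almost everywhere.

Several ideas come from elsewhere. The definition is modelled on the integral solutions of B\'enilan \cite{Be} and on Darling's definition of martingales in manifolds \cite{Da}. Descombes and Lang \cite[Proposition 4.3]{DL} proved that, in a metric space of finite combinatorial dimension, a curve along which all distance functions are convex is determined by its end points. That result suggested our uniqueness theorem, and Theorem \ref{main}(iii) is a stochastic counterpart of it, with a different proof. We also use sup-convolutions, Jensen's lemma and the relaxed limits of Barles and Perthame, for which we refer to \cite{CIL}.

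Section 2 contains the main theorem and its proof. Section 3 treats controlled diffusions and games in discrete time, and Section 4 gives the counterexample. Section 5 lists what remains open.

\section{Convergence of the values and well-posedness of the associated RBSDE}

The following property of (\ref{H}) is used throughout. If $y_i-y'_i=\tp{y-y'}$, then $\sum_jp(j|i,a,b)(y_j-y'_j)\le y_i-y'_i$, and therefore
\begin{equation}\label{key}
H^n_i(g,y)-H^n_i(g',y')\le\tp{g-g'}.
\end{equation}
We call $(q,g,\delta)\in\R^m\times\R^\Sigma\times(0,\infty)$ a \emph{test triple}.

\begin{lemma}\label{res}
For each test triple, the equation $r=q+\delta H^n(g,r)$ has a unique solution $J^n(q,g,\delta)$. As $n\to\infty$, it converges to a point $J^\infty(q,g,\delta)$ of $Q$. For $0<n\le\infty$,
\begin{equation}\label{contr}
\tp{J^n(q,g,\delta)-J^n(q',g',\delta)}\le\tp{q-q'}+\delta\tp{g-g'},
\end{equation}
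and $J^n(q,0,\delta)=q$ for $q\in Q$. The map $R(q):=J^\infty(q,0,\delta)$ does not depend on $\delta$, and is a nonexpansive retraction of $\R^m$ onto $Q$.
\end{lemma}

\begin{proof}
The map $r\mapsto(q+\delta H^n(g,r)+\delta nr)/(1+\delta n)$ is a contraction with ratio $\delta n/(1+\delta n)$. This gives $J^n$. Inequality (\ref{contr}) follows from (\ref{key}) at a maximizing index, and clearly $J^n(q,0,\delta)=q$ on $Q$. Since $Q\ne\emptyset$, the function $n\mapsto J^n(q,g,\delta)$ is bounded.

We now argue as in \cite{BK}. By the Tarski--Seidenberg theorem this function is semi-algebraic. Its components are thus eventually monotone, and converge. The limit is in $Q$ because $n|F(J^n)|\le|g|+|J^n-q|/\delta$. Finally, $J^n(q,0,\delta)$ depends on $(n,\delta)$ only through $n\delta$.
\end{proof}

Let $f(s,z)$ be a real generator, uniformly Lipschitz in $z$, with $f(\cdot,0)\in M^2$. For stopping times $\tau'\le\tau\le T$, let $\mathcal E^f_{\tau',\tau}[\eta]$ be the value at $\tau'$ of the solution of the scalar BSDE with generator $f$ and terminal value $\eta$ at $\tau$. Following Peng \cite{P}, we call a real process $U\in S^2$ an \emph{$f$-submartingale} if $U(\tau')\le\mathcal E^f_{\tau',\tau}[U(\tau)]$ for all such $\tau',\tau$.

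\begin{definition}\label{sol}
Let $0<n\le\infty$. A process $Y\in S^2$ is an $n$-subsolution if $Y(T)\le\xi$ and if, for every test triple, with $r=J^n(q,g,\delta)$, the process $\tp{Y-r}$ is an $f$-submartingale for
\begin{equation}\label{f}
f(s,z)=\frac{\tp{Y(s)-q}-\tp{Y(s)-r}}{\delta}+\tp{\psi(s,Y(s),z)-g}.
\end{equation}
It is an $n$-supersolution if $Y(T)\ge\xi$ and if, for every test triple, $\tp{r-Y}$ is an $f$-submartingale for
$$f(s,z)=\frac{\tp{q-Y(s)}-\tp{r-Y(s)}}{\delta}+\tp{g-\psi(s,Y(s),-z)}.$$
An adapted solution of RBSDE (\ref{RBSDE}) is a process which is both an $\infty$-subsolution and an $\infty$-supersolution.
\end{definition}

Exchanging the players and changing the signs of all payoffs turns supersolutions into subsolutions. We shall use this symmetry without further comment.

\begin{theorem}\label{main}
Let Hypotheses \ref{hxi} and \ref{hpsi} hold.

(i) RBSDE (\ref{RBSDE}) has a unique adapted solution $Y$, and $Y$ takes values in $Q$.

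(ii) $Y^n\to Y$ in $S^2$ as $n\to\infty$.

(iii) If $\psi=0$, then $Y$ is the only $Q$-valued process in $S^2$ with $Y(T)=\xi$ such that $\tp{Y-q}$ and $\tp{q-Y}$ are submartingales for all $q\in Q$. In particular, it depends on the mechanism only through the set $Q$.
\end{theorem}

{\bf Sketch of the proof.} Subsection 2.1 shows that $Y^n$ satisfies the inequalities of Definition \ref{sol}, and gives estimates which do not depend on $n$. Subsections 2.2 and 2.3 prove a comparison principle for a viscosity version of these inequalities. Subsection 2.4 transfers it to processes. Subsection 2.5 deduces the theorem. Subsection 2.6 recovers the classical boundary conditions in Example \ref{exHT}.

\subsection{The penalized BSDEs}

Let $D$ be a continuous semimartingale in $\R^m$, and let $i(t)$ be the smallest index at which $\tp{D(t)}$ is attained. By Tanaka's formula and induction on $m$,
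\begin{equation}\label{tanaka}
\tp{D(t)}-\sum_i\int_0^t\ind_{\{i(s)=i\}}\,dD_i(s)\quad\hbox{is increasing.}
\end{equation}
We use freely the comparison theorem and the $L^2$ estimates for scalar Lipschitz BSDEs \cite{EPQ}. In particular, the solution of
\begin{equation}\label{e}
e(t)=\eta+\int_t^T(\Delta(s)+L|\zeta(s)|)\,ds-\int_t^T\zeta(s)\,dW(s)
\end{equation}
satisfies, with $C=C(L,T)$,
\begin{equation}\label{est}
|e(t)|^2\le C\,\E\Big[\eta^2+\int_t^T\Delta^2ds\,\Big|\,\cF_t\Big],\qquad
\E\sup_{s\ge t}|e(s)|^2\le C\,\E\Big[\eta^2+\int_t^T\Delta^2ds\Big].
\end{equation}
We say that the data $(\xi,\theta)$ are \emph{reduced} if $\theta$ does not depend on $y$. The function $\varphi$ is fixed.

\begin{lemma}\label{apriori}
(i) $Y^n$ is an $n$-subsolution and an $n$-supersolution.

Let $(\xi,\theta)$ and $(\wt\xi,\wt\theta)$ be reduced data, and let $e$ solve (\ref{e}) with $\eta=|\xi-\wt\xi|$ and $\Delta=L|\theta-\wt\theta|$.

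(ii) The corresponding solutions of (\ref{pen}) satisfy $|Y^n-\wt Y^n|\le e$.

(iii) Let $0<n\le\infty$. If $Y$ is an $n$-subsolution for $(\xi,\theta)$, then $Y-e$ is one for $(\wt\xi,\wt\theta)$. The same holds for supersolutions, with $Y+e$.
\end{lemma}

\begin{proof}
(i) Apply (\ref{tanaka}) to $Y^n-r$. At $i=i(s)$, by (\ref{key}), the generator in (\ref{pen}) is at most
$$H^n_i(g,r)+\tp{\psi(s,Y^n,Z^n_i)-g}.$$
Moreover,
$$\delta H^n_i(g,r)=r_i-q_i=(Y^n_i-q_i)-(Y^n_i-r_i)\le\tp{Y^n-q}-\tp{Y^n-r}.$$
So this generator is at most $f(s,Z^n_{i(s)}(s))$, and the comparison theorem gives (i).

(ii) Apply (\ref{tanaka}) to $Y^n-\wt Y^n$. At the maximizing index, (\ref{key}) bounds the difference of the generators by $\Delta+L|Z^n_i-\wt Z^n_i|$. Hence $\tp{Y^n-\wt Y^n}\le e$. Then exchange the data.

(iii) Put $U=\tp{Y-r}$. Let $f$ and $\wt f$ be the generators (\ref{f}) attached to $(Y,\theta)$ and to $(Y-e,\wt\theta)$. Their first terms coincide, so
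$$f(s,z+\zeta(s))\le\wt f(s,z)+\Delta(s)+L|\zeta(s)|.$$
By comparison,
$$U(\tau')\le\mathcal E^f_{\tau',\tau}[U(\tau)]\le\mathcal E^{\wt f}_{\tau',\tau}[U(\tau)-e(\tau)]+e(\tau').$$
Also $Y(T)-e(T)\le\wt\xi$.
\end{proof}

\subsection{Viscosity inequalities and a basic lemma}

Fix $T_0<T$ and let $\mathcal O=(T_0,T]\times\R^N$. Its points are written $w=(t,x)$, and they are called \emph{interior} if $t<T$. For $P\in\R^N$ and a symmetric matrix $\Xi$, let $G(w,P,\Xi)\in\R^\Sigma$ have the entries
\begin{equation}\label{G}
\tfrac12\tr\big(\sigma\sigma^*(w;i,a,b)\,\Xi\big)+h(w,P;i,a,b).
\end{equation}

\begin{hypothesis}\label{hG}
The matrices $\sigma$ are bounded and Lipschitz in $w$, the function $h(\cdot,0)$ is bounded, and
$$|h(w,P)-h(w',P')|\le C|w-w'|(1+|P|)+C|P-P'|.$$
\end{hypothesis}

For a real function $\chi$ of class $C^2$, we write $G[\chi](w)=G(w,D_x\chi(w),D_x^2\chi(w))$.

\begin{definition}\label{visc}
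A bounded function $u:\mathcal O\to\R^m$ with upper semicontinuous components is a viscosity subsolution if, for every test triple, with $r=J^\infty(q,g,\delta)$, and every $\chi\in C^2$,
\begin{equation}\label{sub}
-\partial_t\chi\le\frac{\tp{u-q}-\tp{u-r}}\delta+\tp{G[\chi]-g}
\end{equation}
at each interior local maximum point of $\tp{u-r}-\chi$. A bounded function $v$ with lower semicontinuous components is a viscosity supersolution if, likewise,
\begin{equation}\label{super}
-\partial_t\chi\le\frac{\tp{q-v}-\tp{r-v}}\delta+\tp{g-G[-\chi]}
\end{equation}
at each interior local maximum point of $\tp{r-v}-\chi$.
\end{definition}

In this subsection and the next one, $u$ is a viscosity subsolution and $v$ is a viscosity supersolution.

\begin{lemma}\label{constraint}
At every interior point and for every $q\in\R^m$,
$$\tp{u-R(q)}\le\tp{u-q},\qquad\tp{R(q)-v}\le\tp{q-v}.$$
\end{lemma}

\begin{proof}
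Let $U=\tp{u-R(q)}$ and fix an interior point $w$. Let $w_k$ maximize $U-k|\cdot-w|^2$ on a small closed ball around $w$. Then $w_k\to w$ and $U(w_k)\ge U(w)$. For large $k$, write (\ref{sub}) at $w_k$ for the triple $(q,0,\delta)$, and let $\delta\to0$. This gives $U(w_k)\le\tp{u(w_k)-q}$. Conclude by upper semicontinuity.
\end{proof}

The basic lemma eliminates the fast game. Its conclusion involves only $G$.

\begin{lemma}\label{basic}
Let $w,w'$ be interior points and let $M=\tp{u(w)-v(w')}$. Let $\chi,\chi'\in C^2$ satisfy $\chi(w)=\chi'(w')=0$ and
$$\tp{u(\cdot)-v(w')}\le M+\chi\ \hbox{ near }w,\qquad \tp{u(w)-v(\cdot)}\le M+\chi'\ \hbox{ near }w'.$$
Then
\begin{equation}\label{two}
-\partial_t\chi(w)-\partial_t\chi'(w')\le\tp{G[\chi](w)-G[-\chi'](w')}.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{contr}), $J^\infty$ commutes with the addition of a constant to $q$. So $v+M$ is a supersolution, and we may assume that $M=0$. Then $u(w)\le v(w')$, with equality in at least one component.

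\medskip
{\bf Step 1. A point of $Q$ which separates $u$ from $v$.}
Let $\bar q=\frac12(u(w)+v(w'))$. If $u_j(w)=v_j(w')$, then $u_j-\bar q_j\le\chi$ near $w$ by assumption. Otherwise $u_j(w)<\bar q_j$, and the same inequality holds near $w$ by upper semicontinuity. Thus $\tp{u-\bar q}\le\chi$ near $w$. In the same way, $\tp{\bar q-v}\le\chi'$ near $w'$. By Lemma \ref{constraint}, the point $q=R(\bar q)\in Q$ satisfies
\begin{equation}\label{sep}
\tp{u-q}\le\chi\ \hbox{ near }w,\qquad\tp{q-v}\le\chi'\ \hbox{ near }w'.
\end{equation}
In particular $u(w)\le q\le v(w')$, so $\tp{u(w)-q}=\tp{q-v(w')}=0$.

\medskip
{\bf Step 2. One test triple for both functions.}
Take $g=G[\chi](w)$ and $r=J^\infty(q,g,\delta)$. Since $q\in Q$, we have $|r-q|\le\delta|g|$. Let
$$I=\{j:u_j(w)=q_j\}\ne\emptyset,\qquad\mu=\max_{j\in I}(q_j-r_j).$$
For $j\in I$, (\ref{sep}) gives $u_j-r_j\le\mu+\chi$ near $w$. For $j\notin I$ and small $\delta$, we have $u_j(w)-r_j<\mu$, so the same inequality holds near $w$. Hence $\tp{u(w)-r}=\mu$, and $\tp{u-r}-\chi$ has a local maximum at $w$. By (\ref{sub}),
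$$-\partial_t\chi(w)\le-\delta^{-1}\tp{u(w)-r}.$$
For small $\delta$, the symmetric argument applies to $v$ with the same triple. By (\ref{super}),
$$-\partial_t\chi'(w')\le-\delta^{-1}\tp{r-v(w')}+\tp{g-G[-\chi'](w')}.$$
Add the two inequalities and use $\tp{u(w)-r}+\tp{r-v(w')}\ge M=0$.
\end{proof}

\subsection{Comparison of viscosity solutions}

We recall two facts on locally semiconvex functions \cite[Appendix]{CIL}. Such a function has a second order Taylor expansion at almost every point (Alexandrov's theorem). If it has a strict local maximum, then for every $\eps>0$ each neighborhood of the maximum point contains a set of positive measure of local maximum points of its perturbations by linear functions of slope less than $\eps$ (Jensen's lemma).

\begin{proposition}\label{comp}
Let Hypothesis \ref{hG} hold. If $u(T,\cdot)\le v(T,\cdot)$, then $u\le v$ on $\mathcal O$.
\end{proposition}

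\begin{proof}
Suppose not. For $\gamma,\eta>0$, let
$$\pi(t,x)=\frac\gamma{t-T_0}+\eta\sqrt{1+|x|^2},\qquad A_i=u_i-\pi,\qquad B_i=-v_i-\pi,$$
and extend $A_i,B_i$ by $-\infty$ outside $\mathcal O$. These functions are upper semicontinuous on $\R^{1+N}$, with compact superlevel sets. Put
$$\Phi(w,w')=\max_i\{A_i(w)+B_i(w')\},\qquad M_0=\max_w\Phi(w,w).$$
Fix $\gamma$ so small that $M_0>0$ for all small $\eta$.

\medskip
{\bf Step 1. Regularization.}
For $\lambda\ge1$, let $A_i^\lambda(\hat w)=\max_w\{A_i(w)-\frac\lambda2|w-\hat w|^2\}$, and define $B_i^\lambda$ in the same way. Set
$$\Phi^\lambda(\hat w,\hat w')=\max_i\{A_i^\lambda(\hat w)+B_i^\lambda(\hat w')\},\qquad\Psi=\Phi^\lambda-\tfrac\lambda2|\hat w-\hat w'|^2.$$
All these functions are finite and semiconvex. The function $\Psi$ tends to $-\infty$ at infinity, and $\max\Psi\ge M_0$.

Let $E_i$ be the set where the maximum defining $\Phi^\lambda$ is attained at $i$. Almost every $(\hat w,\hat w')$ has the following two properties. First, $\Phi^\lambda$ and all the $A_i^\lambda,B_i^\lambda$ have second order expansions there. Second, it is a density point of some $E_i$.

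Subtract from $\Psi$ the fourth power of the distance to one of its maximum points, and apply Jensen's lemma. We obtain a point $(\hat w,\hat w')$ with these two properties at which
\begin{equation}\label{jensen}
\Psi\ge M_0-1/\lambda,\qquad|D\Psi|\le1/\lambda,\qquad D^2\Psi\le\lambda^{-1}\mathrm{Id}.
\end{equation}
The functions $\Phi^\lambda$ and $A_i^\lambda+B_i^\lambda$ agree on $E_i$, which has density one at this point. So they have the same second order expansion. Let $(P,\Xi)$ be the gradient and Hessian of $A_i^\lambda$ at $\hat w$, and $(P',\Xi')$ those of $B_i^\lambda$ at $\hat w'$, in all $1+N$ variables. Then (\ref{jensen}) gives
\begin{equation}\label{jets}
\begin{gathered}
|P-\lambda(\hat w-\hat w')|\le1/\lambda,\qquad|P'+\lambda(\hat w-\hat w')|\le1/\lambda,\\
\Xi\nu\cdot\nu+\Xi'\nu'\cdot\nu'\le\lambda|\nu-\nu'|^2+(|\nu|^2+|\nu'|^2)/\lambda\qquad\hbox{for all }\nu,\nu'.
\end{gathered}
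\end{equation}

{\bf Step 2. Return to $u$ and $v$.}
Let $w,w'$ attain the maxima defining $A_i^\lambda(\hat w)$ and $B_i^\lambda(\hat w')$. Then $P=\lambda(w-\hat w)$ and $P'=\lambda(w'-\hat w')$. With (\ref{jets}), this gives
\begin{equation}\label{grad}
P=\tfrac\lambda3(w-w')+O(1/\lambda),\qquad P+P'=O(1/\lambda).
\end{equation}
For all $\nu,\nu'$,
\begin{equation}\label{magic}
\Phi(w+\nu,w'+\nu')-\tfrac\lambda2|w-\hat w|^2-\tfrac\lambda2|w'-\hat w'|^2\le\Phi^\lambda(\hat w+\nu,\hat w'+\nu'),
\end{equation}
with equality at $\nu=\nu'=0$. This equality and (\ref{jensen}) imply
$$\Phi(w,w')-\tfrac\lambda6|w-w'|^2\ge M_0-1/\lambda.$$
Hence, along a sequence $\lambda\to\infty$, both $w$ and $w'$ converge to a point $w_*\in\mathcal O$. By upper semicontinuity, $\Phi(w_*,w_*)=M_0$ and $\lambda|w-w'|^2\to0$. Since $M_0>0$, the terminal condition shows that $w_*$ is interior. So are $w$ and $w'$, for large $\lambda$.

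Define
$$\chi(w+\nu)=\pi(w+\nu)-\pi(w)+P\cdot\nu+\tfrac12\Xi\nu\cdot\nu+|\nu|^2/\lambda,$$
and define $\chi'$ in the same way from $(w',P',\Xi')$. Take first $\nu'=0$ and then $\nu=0$ in (\ref{magic}). We see that $\chi$ and $\chi'$ satisfy the assumptions of Lemma \ref{basic}.

\medskip
{\bf Step 3. Conclusion.}
By (\ref{grad}), the left side of (\ref{two}) is at least $2\gamma(T-T_0)^{-2}-O(1/\lambda)$. To bound an entry of the right side, apply (\ref{jets}) with $\nu,\nu'$ equal to corresponding columns of $\sigma(w)$ and $\sigma(w')$, with time component zero. Together with (\ref{grad}) and Hypothesis \ref{hG}, this gives the bound
$$C\big(\lambda|w-w'|^2+|w-w'|+1/\lambda+\eta\big),$$
where $C$ does not depend on $\lambda\ge1$ or $\eta\le1$. Let $\lambda\to\infty$ and then $\eta\to0$. We get $\gamma\le0$, a contradiction.
\end{proof}

\subsection{Comparison of processes}

We call reduced data \emph{Markovian} if
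$$\xi=\Gamma(X(T)),\qquad\theta(t)=\vartheta(t,X(t)),\qquad X(t)=\int_0^t\sigma(s)\,dW(s)\in\R^N,$$
where $\sigma$ is a smooth deterministic matrix with compact support in $(0,T)$, and where $\Gamma:\R^N\to Q$ and $\vartheta$ (defined on $\R^{1+N}$) are bounded and Lipschitz. To such data we attach $T_0=-1$ and
$$G(w,P,\Xi)=\tfrac12\tr(\sigma\sigma^*(t)\Xi)+\varphi(\vartheta(w),\sigma^*(t)P),$$
which satisfies Hypothesis \ref{hG}. We write $\bar X(s)=(s,X(s))$.

Markovian data are dense among reduced data, for the norm of $L^2\times M^2$. Indeed, the bounded Lipschitz functions of finitely many Wiener integrals, with smooth integrands supported in $(0,t)$, are dense in $L^2(\cF_t)$. Their products with Lipschitz functions of time vanishing before $t$, for $t\in(0,T)$, span a dense subspace of $M^2$. Take all the integrands which occur as the rows of $\sigma$, and compose the approximation of $\xi$ with the retraction $R$.

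Fix Markovian data. Let $Y^k$ be $n_k$-subsolutions, where $n_k\le\infty$ and $n_k\to\infty$. They are not assumed to be functions of $\bar X$.

Use the triple $(\Gamma(x),0,1)$. Then $r=\Gamma(x)$ and $f(s,z)\le C+L|z|$. By comparison and (\ref{est}),
$$\tp{Y^k(t)-\Gamma(x)}\le C\big(|X(t)-x|+\sqrt{T-t}\big).$$
Let $x$ run through a countable dense set. We obtain, with $C$ independent of $k$,
\begin{equation}\label{barrier}
Y^k(t)\le\Gamma(X(t))+C\sqrt{T-t}.
\end{equation}
For $w\in\mathcal O$, define
$$\hat u_i(w)=\lim_{\rho\downarrow0}\ \sup_{k\ge1/\rho}\ \esssup\big\{Y^k_i(s,\omega):|\bar X(s,\omega)-w|<\rho\big\}.$$
The essential supremum refers to $ds\otimes d\PP$, and is $-\infty$ over a null set. The function $\hat u_i$ is upper semicontinuous. Continuity of paths and a finite covering give the following property.

\medskip
(C) \emph{If $\chi$ is continuous and $\hat u_i<\chi$ on a compact set $\mathcal K$, then for all large $k$, almost surely, $Y_i^k(s)\le\chi(\bar X(s))$ whenever $\bar X(s)\in\mathcal K$.}
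\medskip

Fix $q^0\in Q$ and a constant $C_0\ge\sup|G(\cdot,0,0)|+\sup|\Gamma-q^0|$. Put
$$u^0(t)=q^0-C_0(1+T-t),\qquad u_i=\max(\hat u_i,u_i^0).$$

\begin{lemma}\label{envelope}
The function $u$ is a viscosity subsolution, and $u(T,\cdot)\le\Gamma$.
\end{lemma}

\begin{proof}
Boundedness and the terminal inequality follow from (\ref{barrier}). Let $\tp{u-r}-\chi$ have a local maximum at an interior point $w_0$. We may assume that it is strict and equal to $0$.

Suppose first that $\tp{u^0-r}=\tp{u-r}$ at $w_0$. Then $\partial_t\chi=C_0$, $D_x\chi=0$ and $D_x^2\chi\ge0$ there, so $\tp{G[\chi]-g}\ge\tp{-g}-C_0$. By (\ref{contr}),
$$\tp{u-q}-\tp{u-r}\ge\tp{q^0-q}-\tp{q^0-r}\ge-\delta\tp{-g}$$
at $w_0$. Hence (\ref{sub}) holds.

Otherwise $\tp{\hat u(w_0)-r}=\chi(w_0)$. Suppose that (\ref{sub}) fails, and put $\mu=\tp{u(w_0)-q}$. There are $\eps>0$ and a closed ball $\mathcal K$ of interior points, centered at $w_0$, on which $\tp{u-q}<\mu+\eps$ and
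\begin{equation}\label{strict}
\partial_t\chi+\delta^{-1}(\mu+2\eps-\chi)+\tp{G[\chi]-g}\le0.
\end{equation}
If the ball is small, there is $\eps'\in(0,\eps)$ such that $\tp{u-r}<\chi-2\eps'$ on $\partial\mathcal K$.

Let $U=\tp{Y^k-J^{n_k}(q,g,\delta)}$. By (C) and Lemma \ref{res}, for all large $k$,
$$\tp{Y^k-q}\le\mu+\eps\ \hbox{ when }\bar X\in\mathcal K,\qquad U\le\chi(\bar X)-\eps'\ \hbox{ when }\bar X\in\partial\mathcal K.$$
By the definition of $\hat u$ and Fubini's theorem, we can choose such a $k$ and a time $s$ for which the event
$$\Omega_0=\{\bar X(s)\in\mathrm{int}\,\mathcal K,\ U(s)>\chi(\bar X(s))-\eps'\}$$
has positive probability. Let $\tau$ be the first time $t\ge s$ at which one of these two conditions fails.

On $\Omega_0$ we have $\tau<T$ and $U(\tau)\le\chi(\bar X(\tau))-\eps'$. On $[s,\tau)$, the generator (\ref{f}) of $U$ satisfies, by (\ref{strict}),
$$f(t,\sigma^*D_x\chi)\le-\partial_t\chi-\tfrac12\tr(\sigma\sigma^*D_x^2\chi)\quad\hbox{at }\bar X(t).$$
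It\^o's formula and the comparison theorem now give
$$U(s)\le\mathcal E^f_{s,\tau}[U(\tau)]\le\chi(\bar X(s))-\eps'\quad\hbox{on }\Omega_0,$$
which is a contradiction.
\end{proof}

\begin{proposition}\label{compproc}
Let $Y^k$ be $n_k$-subsolutions and $\wt Y^k$ be $\wt n_k$-supersolutions for the same reduced data, where $n_k,\wt n_k\le\infty$ tend to $\infty$. Then $\tp{Y^k-\wt Y^k}^+\to0$ in $S^2$.
\end{proposition}

\begin{proof}
Suppose first that the data are Markovian. Let $u$ be as above, and let $v$ be built symmetrically from $\wt Y^k$. By Lemma \ref{envelope} and Proposition \ref{comp}, $u\le v$. Let $\mathcal K$ be compact and $\eps>0$. Covering $\mathcal K$ by finitely many small balls, we find that for large $k$, $\tp{Y^k-\wt Y^k}\le\eps$ whenever $\bar X\in\mathcal K$. By (\ref{barrier}) and its symmetric form, $\tp{Y^k-\wt Y^k}\le2C\sqrt T$ at all times. The path of $\bar X$ stays in a large compact set with probability close to one, so the claim follows.

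In general, approximate the data by Markovian data, and let $e$ be as in Lemma \ref{apriori}. By part (iii) of that lemma, the first case applies to $Y^k-e$ and $\wt Y^k+e$. Hence
$$\limsup_k\big\|\tp{Y^k-\wt Y^k}^+\big\|_{S^2}\le2\|e\|_{S^2}.$$
The right side is arbitrarily small, by (\ref{est}).
\end{proof}

\subsection{Convergence of solutions and uniqueness}

We now prove Theorem \ref{main}.

\medskip
{\bf Step 1. Reduced data.}
By Lemma \ref{apriori}(i) and Proposition \ref{compproc}, $Y^{n_k}-Y^{\wt n_k}\to0$ in $S^2$ for any two sequences tending to infinity. So $Y^n$ has a limit $Y$. For a fixed test triple, the generators (\ref{f}) converge in $M^2$, uniformly in $z$. By the stability of scalar BSDEs, $Y$ is an adapted solution. Uniqueness is Proposition \ref{compproc} for constant sequences, with $n_k=\wt n_k=\infty$. Letting $n\to\infty$ in Lemma \ref{apriori}(ii), we get
\begin{equation}\label{stab}
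|Y-\wt Y|\le e
\end{equation}
for the solutions attached to two sets of reduced data.

\medskip
{\bf Step 2. The constraint.}
For Markovian data, build $u$ and $v$ from the constant sequence $Y$. By their definition, $v(\bar X)\le Y\le u(\bar X)$. Since $u\le v$,
\begin{equation}\label{FK}
Y(t)=u(\bar X(t))=v(\bar X(t)).
\end{equation}
For $t<T$, apply Lemma \ref{constraint} at the point $\bar X(t)$ with $q=Y(t)$. It gives $Y(t)=R(Y(t))\in Q$. By density and (\ref{stab}), $Y$ is $Q$-valued for all reduced data.

\medskip
{\bf Step 3. General data.}
For $U\in S^2$, let $\mathcal T(U)$ be the solution for the reduced data $(\xi,\theta(\cdot,U))$. The adapted solutions of (\ref{RBSDE}) are exactly the fixed points of $\mathcal T$. By (\ref{stab}) and (\ref{est}),
$$\E\sup_{s\ge t}|\mathcal T(U)(s)-\mathcal T(U')(s)|^2\le C\int_t^T\E|U(s)-U'(s)|^2ds.$$
So an iterate of $\mathcal T$ is a contraction of $S^2$. This proves (i).

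Let $\hat Y^n$ solve (\ref{pen}) for the reduced data $(\xi,\theta(\cdot,Y))$. By Step 1, $\hat Y^n\to Y$. Since $Y^n$ solves (\ref{pen}) for the reduced data $(\xi,\theta(\cdot,Y^n))$, Lemma \ref{apriori}(ii) gives
$$\E\sup_{s\ge t}|Y^n(s)-Y(s)|^2\le2\|\hat Y^n-Y\|_{S^2}^2+C\int_t^T\E|Y^n(s)-Y(s)|^2ds.$$
Gronwall's inequality proves (ii).

\medskip
{\bf Step 4. The case $\psi=0$.}
The triple $(q,0,1)$ with $q\in Q$ gives $r=q$ and $f=0$. So the solution has the submartingale properties in (iii). Conversely, let a $Q$-valued process $Y$ have them. For any triple, $r\in Q$, so $\tp{Y-r}$ is a submartingale. Since $Y=J^\infty(Y,0,\delta)$, inequality (\ref{contr}) gives $\tp{Y-r}\le\tp{Y-q}+\delta\tp{-g}$, that is, $f\ge0$. Hence $Y$ is an $\infty$-subsolution, and by symmetry a solution. This proves (iii). \qed

\subsection{Boundary conditions for the classical switching game}

We check that Definition \ref{sol} yields a solution in the usual sense in the setting of \cite{HT2}. The existence of such a solution is the theorem of that paper. Theorem \ref{main} adds that, for each $\kappa$, one solution is the limit of the values of the games.

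\begin{proposition}
In Example \ref{exHT}, the set $Q$ is given by (\ref{QHT}). Suppose that $\psi$ is bounded and does not depend on the actions. Then the process $Y$ of Theorem \ref{main} satisfies (\ref{RBSDE}) with some $Z\in M^2$ and $K=K^+-K^-$. The processes $K^\pm_{ij}$ are increasing and absolutely continuous, and $K^+_{ij}$ (resp.\ $K^-_{ij}$) grows only when $Y_{ij}$ equals the lower (resp.\ upper) bound in (\ref{QHT}).
\end{proposition}

\begin{proof}
Let $V(y)=\max_{i,i',j}\{y_{ij}-y_{i'j}-k(i,i')\}\ge0$, and take a maximizing triple. Then $\alpha_{ij}=V$, and $\alpha_{i'j}=0$ by the triangle inequality. Also $\beta_{ij}\le\beta_{i'j}$, because $y_{ij'}-y_{i'j'}\le y_{ij}-y_{i'j}$ for all $j'$. Therefore
$$F_{ij}(y)-F_{i'j}(y)\le-\kappa V(y).$$
So $F(y)=0$ if and only if $\alpha(y)=\beta(y)=0$, which is (\ref{QHT}).

By the same inequality and (\ref{tanaka}), the process $V(Y^n)+\int_0^\cdot(2\|\psi\|_\infty-n\kappa V(Y^n))\,ds$ is a submartingale. Since $V(\xi)=0$, it follows that $n\kappa V(Y^n)\le2\|\psi\|_\infty$. So $n\alpha(Y^n)$ is uniformly bounded, and by symmetry so is $n\beta(Y^n)$.

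As $Y^n$ converges, It\^o's formula for $(Y_{ij}^n-Y_{ij}^{n'})^2$ shows that $Z^n$ converges in $M^2$. Take as densities of $K^-$ and $K^+$ weak limits of $n\kappa\alpha(Y^n)$ and $n(1-\kappa)\beta(Y^n)$ along a subsequence. The equation passes to the limit. So does the identity
$$n\alpha_{ij}(Y^n)\Big(\min_{i'\ne i}\{Y^n_{i'j}+k(i,i')\}-Y^n_{ij}\Big)^+=0,$$
whose second factor converges strongly. The same holds for $\beta$.
\end{proof}

\section{Controlled diffusions and games in discrete time}

In Proposition \ref{comp}, the volatility may depend on the mode and on the actions, and it may be degenerate. This gives an averaging theorem for the Bellman--Isaacs systems in which the fast game controls a diffusion.

\begin{theorem}\label{diff}
Let Hypothesis \ref{hG} hold with $T_0=0$, and let $\Gamma:\R^N\to Q$ be bounded and uniformly continuous. Let $u^n$ be bounded continuous viscosity solutions, in the usual componentwise sense \cite{IK}, of
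$$\partial_tu_i^n+H_i^n\big(G(t,x,D_xu_i^n,D_x^2u_i^n),u^n\big)=0,\quad i\in\Lambda,\qquad u^n(T,\cdot)=\Gamma.$$
Then $u^n$ converges locally uniformly on $(0,T]\times\R^N$. The limit is the unique function with terminal value $\Gamma$ which is both a subsolution and a supersolution in the sense of Definition \ref{visc}.
\end{theorem}

\begin{proof}
Let $r^n=J^n(q,g,\delta)$. A local maximum point of $\tp{u^n-r^n}-\chi$ is one of $u_i^n-\chi$, for a maximizing index $i$. The computation in Lemma \ref{apriori}(i) then shows that $u^n$ satisfies (\ref{sub}) with $r^n$ in place of $r$.

Take $q=\Gamma(x_0)$ and $g=0$. Then $\tp{u^n-\Gamma(x_0)}$ is a subsolution of the scalar equation $-\partial_tU=\tp{G[U]}$. By the scalar theory \cite{CIL}, it lies below the bounded continuous solution with terminal value $|\Gamma-\Gamma(x_0)|$. With the symmetric bound, this shows that the $u^n$ are uniformly bounded, and that their upper and lower relaxed limits $\overline u,\underline u$ equal $\Gamma$ at time $T$.

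The upper relaxed limit of $\tp{u^n-r^n}$ is $\tp{\overline u-r}$. So a strict local maximum point $w$ of $\tp{\overline u-r}-\chi$ is, along a subsequence, a limit of local maximum points $w_n$ of $\tp{u^n-r^n}-\chi$, with convergence of the maximal values. Moreover, $\limsup\tp{u^n(w_n)-q}\le\tp{\overline u(w)-q}$. Hence $\overline u$ satisfies (\ref{sub}). By symmetry, $\underline u$ satisfies (\ref{super}). Proposition \ref{comp} gives $\overline u\le\underline u$, and the uniqueness.
\end{proof}

The Poisson clock can be replaced by a deterministic one. Let $T=1$ and $\psi=\theta(t)\in M^2$. Play a round at each time $k/n$, $0\le k<n$, and let Player I pay $(c+\int_{k/n}^{(k+1)/n}\theta\,ds)(i,a,b)$ for it. The values are given by Shapley's recursion
$$V^n_n=\xi,\qquad V^n_k=\mathcal S^n\big(\theta_k,\E[V^n_{k+1}|\cF_{k/n}]\big),$$
where $\mathcal S^n(g,y)=y+H^n(g,y)/n$ and $\theta_k=n\,\E[\int_{k/n}^{(k+1)/n}\theta\,ds\,|\cF_{k/n}]$.

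\begin{theorem}\label{discrete}
Under Hypothesis \ref{hxi}, $V_0^n\to Y(0)$ as $n\to\infty$.
\end{theorem}

For $c=0$, $\xi=0$ and constant $\theta$, this is the theorem of Bewley and Kohlberg on the values of $n$-stage games.

\begin{proof}
From (\ref{H}) we have
\begin{equation}\label{shap}
\tp{\mathcal S^n(g,y)-\mathcal S^n(g',y')}\le\tp{y-y'}+\tp{g-g'}/n.
\end{equation}
So $V_0^n$ is Lipschitz in the data for the $L^1$ norms, uniformly in $n$. In view of (\ref{stab}), we may take Markovian data and replace $\theta_k$ by $\vartheta(\bar X(k/n))$. Then $V_k^n=u^n(\bar X(k/n))$ for a deterministic function $u^n$. We continue its recursion to the grid times in $(-1,0)$, where $\sigma=0$.

For a test triple, let $r^n=J^n(q,g,\delta)$, $\wt r^n=\mathcal S^n(g,r^n)$ and $\lambda_n=1/(1+n\delta)$. Then $r^n=(1-\lambda_n)\wt r^n+\lambda_nq$. Let $w=(t,x)$ with $t$ on the grid, and put $w^+=(t+\frac1n,x+\int_t^{t+1/n}\sigma\,dW)$. By (\ref{shap}) and the convexity of $\tp\cdot$,
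\begin{equation}\label{scheme}
\tp{u^n(w)-\wt r^n}\le\frac{\tp{\vartheta(w)-g}}n+(1-\lambda_n)\E\tp{u^n(w^+)-\wt r^n}+\lambda_n\E\tp{u^n(w^+)-q}.
\end{equation}
Take $q=\Gamma(x)$ and $g=0$, and iterate. With the symmetric inequality, we get $|u^n(t,x)-\Gamma(x)|\le C\sqrt{1-t}$.

We now argue as for monotone schemes \cite{BS}. Let $\overline u$ be the upper relaxed limit, and let $\tp{\overline u-r}-\chi$ have a local maximum at an interior point. We may take it strict and global, with $\chi$ bounded together with its derivatives. Along a subsequence, there are grid points $w_n$ converging to this point which maximize $\tp{u^n-\wt r^n}-\chi$ up to $n^{-2}$, with convergence of the values. Write (\ref{scheme}) at $w_n$, bound the first expectation by means of $\chi$, and multiply by $n$. Since $n\lambda_n\to1/\delta$ and $\wt r^n\to r$, Taylor's formula and Fatou's lemma give (\ref{sub}).

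So $\overline u$ is a viscosity subsolution, and the lower relaxed limit $\underline u$ is a viscosity supersolution. Compare them with the functions $u,v$ of (\ref{FK}). We obtain $\overline u(0,0)\le Y(0)\le\underline u(0,0)$.
\end{proof}

\section{A counterexample in a non-Brownian filtration}

For $\psi=0$, the game makes sense in any filtration $\{\mathcal G_t\}$. Its value solves
$$Y^n(t)=\E\Big[\xi+\int_t^TnF(Y^n(s))\,ds\,\Big|\,\mathcal G_t\Big].$$

\begin{theorem}\label{counter}
Consider the mechanism of Example \ref{ex6}, with $T=1$. There are a filtration in which all martingales are continuous and $\mathcal G_0$ is trivial, and a bounded $\mathcal G_1$-measurable $\xi$ with values in $Q$, such that for every initial mode $i$,
$$\liminf_{n\to\infty}Y_i^n(0)\le-\frac1{20},\qquad\limsup_{n\to\infty}Y_i^n(0)\ge\frac1{20}.$$
\end{theorem}

\begin{proof}
{\bf Step 1. The filtration and the terminal payoff.}
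Consider a star with six rays $e=(k,\pm)$, $k=1,2,3$. Its points are written $(r,e)$, where $r$ is the distance to the center. Let $B$ be Walsh's Brownian motion on it \cite{BPY}, with equal weights, started at the center and stopped at the first time $S$ at which $r=1$. Then $\E S=1$, and all martingales of its filtration are continuous.

Let $r^e(s)$ be the distance to the center if $B(s)$ is on the ray $e$, and $0$ otherwise. The process $\sum_e\lambda_er^e$ is a martingale whenever $\sum_e\lambda_e=0$. For $0<\rho<1$, Tanaka's formula gives a continuous increasing process $\ell^{e,\rho}$, growing only when $B=(\rho,e)$, such that $(r^e-\rho)^+-\ell^{e,\rho}$ is a martingale. We have $\E\,\ell^{e,\rho}(S)\le1/6$.

For $\nu\ge0$, let $\rho_\nu=6^{-\nu}$. Let $\epsilon_\nu$ be the sign $+$ for even $\nu$ and $-$ for odd $\nu$. Define the clock
$$A=\sum_{\nu\ge1}1000^{-\nu}A^\nu,\qquad A^\nu(s)=\sum_{k=1}^3\ell^{(k,\epsilon_\nu),\rho_\nu}(s)+\int_0^{s\wedge S}\ind_{\{r(s')\ge\rho_{\nu-1}\}}ds'.$$
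We have $\E A^\nu(S)\le3/2$. The process $A$ is continuous, and strictly increasing on $[0,S]$. So $\tau(t)=\inf\{s:A(s)>t\}\wedge S$ is continuous. Let $X(t)=B(\tau(t))$, and let $\{\mathcal G_t\}$ be the time-changed filtration. Its martingales are continuous. Up to time $A(S)$ we have $dt=dA(\tau(t))$, and afterwards $X$ stays at distance $1$.

Define vectors $\gamma^e\in\R^6$ as follows, where $j\ne k$:
$$\begin{array}{c|rrrr}
 & \gamma_k & \gamma_j & \gamma_{k'} & \gamma_{j'}\\ \hline
e=(k,+) & 2 & -1 & -1 & 1\\
e=(k,-) & 1 & -1 & -2 & 1
\end{array}$$
They lie in the cone $Q$. Put $\Gamma(r,e)=r\gamma^e$ and $\xi=\Gamma(X(1))$.

\medskip
{\bf Step 2. An approximate subsolution.}
Fix an even $\nu\ge2$, and let $\rho=\rho_\nu$ and $n=3\cdot6000^\nu$. For $i=1,2,3$, let $E_i=\{(k,+):k\ne i\}$ and
\begin{align*}
v_i(r,e)&=\tfrac1{12}(1-r)+r\gamma_i^e-\rho+\tfrac34(r\wedge\rho)\ind_{\{e\in E_i\}},\\
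v_{i'}(r,e)&=\tfrac1{12}(1-r)+r\gamma_{i'}^e-\tfrac16r\,\ind_{\{e\ \mathrm{has\ sign}\ -\}}.
\end{align*}
Since $\sum_e\gamma_i^e=-1$ and $\sum_e\gamma_{i'}^e=1$, the six slopes of each component at the center add up to zero. Hence
\begin{equation}\label{mart}
v_{i'}(B)\quad\hbox{and}\quad v_i(B)+\tfrac34\sum_{e\in E_i}\ell^{e,\rho}\quad\hbox{are martingales.}
\end{equation}

We have $F_i(v)\ge0$ everywhere. At $(\rho,e)$ with $e\in E_i$, we have $F_i(v)=\rho/4$, so that $1000^{-\nu}nF_i(v)=3/4$.

On the ray $(k,+)$ we have $\max_jv_{j'}-v_k=\rho-r$. On the ray $(k,-)$ we have $\max_jv_{j'}-v_k=\rho-r/6$. So $F_{i'}(v)\ge-\rho$ everywhere, and $F_{i'}(v)=0$ if $r\ge6\rho$, or if $r\ge\rho$ on a ray with sign $+$. In particular, $F_{i'}(v(B))$ vanishes when $r=1$, and whenever one of $A^1,\dots,A^\nu$ grows.

Put $D(t)=n\rho\sum_{\mu>\nu}1000^{-\mu}A^\mu(\tau(t))$. By (\ref{mart}) and these properties, every component of
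$$v(X(t))+\int_0^tnF(v(X(s)))\,ds+D(t)$$
is a submartingale.

\medskip
{\bf Step 3. Comparison.}
By (\ref{tanaka}) and (\ref{key}), the process $\tp{v(X)-Y^n}+D$ is a submartingale. Since $v\le\Gamma+(1-r)/12$,
$$\tp{v(X(0))-Y^n(0)}\le\frac1{12}\,\PP(A(S)>1)+\E D(1)\le\frac1{12}\cdot\frac{3/2}{999}+\frac{9/2}{999}<\frac1{200}.$$
At the center, $v\ge\frac1{12}-\rho\ge\frac1{18}$. Hence every component of $Y^n(0)$ exceeds $\frac1{18}-\frac1{200}>\frac1{20}$.

The linear map which exchanges primed and unprimed components and changes all signs commutes with $F$. It exchanges $\gamma^{(k,+)}$ and $\gamma^{(k,-)}$. Steps 2 and 3 did not use the signs $\epsilon_\mu$ for $\mu\ne\nu$. So for odd $\nu\ge3$ and $n=3\cdot6000^\nu$, every component of $Y^n(0)$ is below $-\frac1{20}$.
\end{proof}

\section{Concluding remarks}

The solution in Theorem \ref{main} is defined through scalar inequalities. Outside Example \ref{exHT}, we have not shown that its components are semimartingales, or that $Z^n$ converges. For lack of an estimate on $Z^n$, Hypothesis \ref{hpsi} is more restrictive than a general random Lipschitz dependence on $z$.

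The running and terminal payoffs are random, but the mechanism $(c,p)$ is constant. We do not know whether the values converge when $p$ is an adapted process. In that case $Q$ moves, and Step 1 of Lemma \ref{basic} no longer applies.

The proof uses the translation invariance of the noise, through the sup-convolutions of Subsection 2.3. By Theorem \ref{counter}, some such property is necessary. Tsirelson \cite{T} proved that Walsh's Brownian motion with three or more rays does not live in a Brownian filtration. It would be interesting to characterize the filtrations in which every finite stochastic game has a limit value.

\end{document}
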